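\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\ent}{\mathsf h}
\newcommand{\hP}{\widehat\Psi}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\KL}{KL}

\title{Cores of random hypergraphs are born with perfect matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix $r\ge3$ and let $\{H_t\}$ be the random $r$-uniform hypergraph process on $n$
vertices. Isolated vertices rule out a perfect matching in $H_t$ until
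$t\sim(n/r)\log n$, whereas its $k$-core appears at a linear time. We prove that
if $k\ge\max\{k_0,e^{r-1}+1\}$, where $k_0$ is an absolute constant, then with
high probability the $k$-core has a matching missing fewer than $r$ of its
vertices, at the step when it appears and at every later step. The constant
$e^{r-1}$ is asymptotically optimal, because hypergraph cores face a global
barrier coming from entropy. We locate this barrier: for large $r$ and every
$k\ge3$, the threshold for a perfect matching in the $k$-core is at average degree
$e^{r-1}+\frac12+o_r(1)$. The main tool is a way of turning almost perfect
matchings into perfect ones when no short augmenting structures exist.
\end{abstract}

\section{Introduction}

A guiding principle in random graph theory is that a spanning structure is present
once the vertices of low degree stop ruling it out. The $k$-\emph{core}, that is,
the maximal subgraph of minimum degree at least $k$, was introduced by
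Bollob\'as~\cite{Bol} and puts this principle to a severe test, since it has no
such vertices and only linearly many edges. Bollob\'as, Cooper, Fenner and
Frieze~\cite{BCFF} proved that a random graph of minimum degree $k\ge3$ and large
constant average degree is Hamiltonian with high probability (w.h.p.).
Krivelevich, Lubetzky and Sudakov~\cite{KLS} showed that for $k\ge15$ the
$k$-core of the random graph process is w.h.p.\ Hamiltonian from the moment of its
birth, and Anastos~\cite{An} extended this to $k\ge4$. For perfect matchings
under a minimum degree condition see Frieze and Pittel~\cite{FP}.

For $r$-uniform hypergraphs with $r\ge3$, the basic instance of the principle is
Shamir's problem~\cite{SS}, which asks when a perfect matching appears. After
twenty-five years, Johansson, Kahn and Vu~\cite{JKV} showed that the threshold is
at average degree $\Theta(\log n)$. Kahn then found the leading
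constant~\cite{Ka1} and proved the hitting time theorem~\cite{Ka2}. These proofs
use the fact that typical degrees are logarithmic. For bounded degrees, Cooper,
Frieze, Molloy and Reed~\cite{CFMR} determined which random \emph{regular}
hypergraphs have perfect matchings (see also~\cite{FPG}), and Devlin and
Kahn~\cite{DK} found perfect \emph{fractional} matchings in $k$-out hypergraphs. We
know of no earlier result on perfect matchings in hypergraph cores with linearly
many edges.

There are two reasons why this case is difficult. First, the symmetric difference
of two perfect matchings is a hypergraph with all degrees equal to $2$. For
$r\ge3$ such a hypergraph is too dense to occur on $o(n)$ vertices of a random
hypergraph of bounded average degree. Thus there are no small absorbers and no
analogue of short augmenting paths; in the terminology of Zdeborov\'a and
M\'ezard~\cite{ZM}, the problem is \emph{locked}. Second, once the degrees are
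irregular, the second moment calculation of~\cite{CFMR} only gives an
exponentially small lower bound on the probability of success.

\medskip\noindent\textbf{Main results.}
Let $\{H_t\}$ be the process that adds the $r$-subsets of $[n]$ one at a time in a
uniformly random order. Its $k$-core is what remains after repeatedly deleting
vertices of degree less than $k$ together with their edges, and $\tau_k$ is the
first time at which it is nonempty. The order of the core need not be divisible
by $r$, so throughout we call a matching \emph{perfect} if it misses fewer than
$r$ vertices.

\begin{maintheorem}\label{thm-1}
There is an absolute constant $k_0$ such that the following holds for any fixed
$r\ge3$ and $k\ge\max\{k_0,e^{r-1}+1\}$. W.h.p.\ the $k$-core of $H_t$ has a
perfect matching for all $t\ge\tau_k$.
\end{maintheorem}

At time $(1+\varepsilon)(n/r)\log n$ the core is w.h.p.\ the whole hypergraph, so
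Theorem~\ref{thm-1} contains the asymptotic solution~\cite{Ka1} of Shamir's
problem. Our proof uses neither~\cite{JKV} nor~\cite{Ka1}.

For smaller $k$ the core may have to wait for its perfect matching, and we can
say for how long. Set
\[
\phi(\lambda)=\frac{\lambda}{\P(\Po(\lambda)\ge k-1)^{r-1}}\,,\qquad
c_{r,k}=\inf_{\lambda>0}\phi(\lambda)\,.
\]
For $c>c_{r,k}$ let $\lambda(c)$ be the largest root of $\phi(\lambda)=c$. By
results of Molloy~\cite{Mo} and Kim~\cite{Kim} (see~\cite[\S3]{GM}), the $k$-core
at time $\lfloor cn/r\rfloor$ w.h.p.\ has $\Theta(n)$ vertices and average degree
$d(c)+o(1)$, where $d(c)$ is the mean of $\Po(\lambda(c))$ conditioned to be at
least $k$.

\begin{maintheorem}\label{thm-2}
For every $\varepsilon>0$ there is $r_0$ such that the following holds for any
fixed $r\ge r_0$, $k\ge3$ and $c>c_{r,k}$. W.h.p.\ the $k$-core of
$H_{\lfloor cn/r\rfloor}$ has a perfect matching if
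$d(c)>e^{r-1}+\frac12+\varepsilon$, and has none if
$d(c)<e^{r-1}+\frac12-\varepsilon$.
\end{maintheorem}

The condition on $k$ in Theorem~\ref{thm-1} is therefore asymptotically optimal.
Indeed, fix $0<\eta<1$ and let $k\le(1-\eta)e^{r-1}$. As $r\to\infty$, the
Chernoff bound shows that $c=(1-\eta/2)e^{r-1}$ exceeds $c_{r,k}$ and that
$d(c)=c+o_r(1)$. At that time the core exists and has no perfect matching.

Theorem~\ref{thm-2} rests on the fact that minimum degree $3$ already removes all
local obstacles. This holds in every uniformity, and gives a hypergraph
counterpart of the theorem of~\cite{BCFF}. Let $\cH(n,m,k)$ be a uniformly chosen
$r$-uniform hypergraph on $[n]$ with $m$ edges and minimum degree at least $k$.

\begin{maintheorem}\label{thm-3}
Fix $r,k\ge3$. If $\max\{k,k_0,e^{r-1}+1\}\le rm/n=O(1)$, then $\cH(n,m,k)$ has a
perfect matching w.h.p.
\end{maintheorem}

The proofs begin with an almost perfect matching. It is obtained by combining the
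second moment method with a concentration inequality, an idea that goes back to
Frieze~\cite{Fr}. The main work is to absorb the remaining vertices. In graphs one
shows that there are many \emph{boosters}, edges whose addition improves the
structure at hand, and then sprinkles random edges; this is the approach of
P\'osa~\cite{Po} and of~\cite{KLS}. We also produce boosters, but by an indirect
route, since no local rotations are available.

Consider the family of sets that are left uncovered by some matching. It shrinks
when an edge is deleted, and also when an edge is forced into the matching. As
in~\cite{JKV}, we follow the logarithm of a count along a random sequence of such
operations, but we count uncovered sets rather than matchings. If an almost
perfect matching survives many operations, then at some time a typical operation
changes little. At that time a typical uncovered set can tolerate the deletion of
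$j$ random edges, for a large $j$, and the forcing of any one of them. We then
reshuffle these edges with the edges at an uncovered vertex $v$. This shows that
$v$ can trade places with almost any other vertex, except with probability
$O(j^{-3})$. Moving $r$ uncovered vertices to random positions now creates a
booster, and plentiful boosters contradict the choice of the time. Hence there
are only $O(nj^{-3})$ uncovered vertices. Because the exponent $3$ exceeds $2$,
this improves on the bound we started with, and the argument can be iterated.

\medskip\noindent\textbf{Organization and notation.}
In \S\ref{sec:hit} we prove Theorems~\ref{thm-1} and~\ref{thm-3} assuming two
lemmas, which are established in \S\ref{sec:absorb} and \S\ref{sec:almost}.
Theorem~\ref{thm-2} is proved in \S\ref{sec:thr}, and \S\ref{sec:open} lists open
problems. Logarithms are natural, $\ent$ is the binary entropy function, and
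$\KL(q\|x)$ is the relative entropy of Bernoulli$(q)$ with respect to
Bernoulli$(x)$. We always assume that $n$ is large in terms of the fixed
parameters. Constants in error terms that are powers of the average degree $d$
are absolute.

\section{Hitting time for perfect matchings in the core}\label{sec:hit}

We work in the configuration model. Let $(d_v)$ be a sequence of $n$ positive
degrees with sum $rm$, mean $d$ and variance $\sigma^2=\frac1n\sum_v(d_v-d)^2$.
Vertex $v$ owns $d_v$ \emph{points}. We write $[x]$ for the owner of a point $x$,
and $[X]$ for the set of owners of a set $X$ of points. The points are put in a
uniformly random order and cut into $m$ consecutive $r$-sets, the \emph{edges}. An
edge is \emph{proper} if its points have distinct owners, and a matching is a set
of proper edges with disjoint sets of owners.

Call the sequence \emph{tame} if $\sum_v\exp(|d_v-d|/\sqrt d)\le10n$. By Jensen's
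inequality, in a tame sequence
\begin{equation}\label{eq-vol}
\text{any set of at most $y\le n$ vertices has total degree at most }
yd\log(30n/y)\,.
\end{equation}
A perfect matching is a choice of one point at each covered vertex such that the
chosen points form a union of edges. By Stirling's formula, when $d=O(\log n)$ the
expected number of perfect matchings is at most $\exp(nS+O(\log n))$, where
\[
S=\frac1n\sum_v\log d_v-\Big(1-\frac1r\Big)\,d\,\ent(1/d)\,.
\]
Concavity of the logarithm and $d\,\ent(1/d)\ge\log d+1-1/d$ give
\begin{equation}\label{eq-Sup}
rS\le\log d-(r-1)(1-1/d)\,.
\end{equation}
In particular $S\ge0$ implies $r\le\log d+2$. For a tame sequence with
$r\le\log d+2$, Taylor expansion gives
$\frac1n\sum_v\log(d_v/d)=-\sigma^2/(2d^2)+O(d^{-3/2}\log d)$, and so
\begin{equation}\label{eq-Sexp}
rS=\log d-(r-1)-\frac{r\sigma^2/d-r+1}{2d}+O(d^{-1.4})\,.
\end{equation}
All our positive results follow from the next theorem, which says that the first
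moment condition is almost sufficient.

\begin{theorem}\label{thm-deg}
There is an absolute constant $d_0$ with the following property. Fix $r,k\ge3$.
Uniformly over tame sequences with minimum degree at least $k$,
$d_0\le d\le5\log n$ and $S\ge d^{-1.1}$, the probability that the configuration
model has no perfect matching is both $o(1)$ and $O(n^{1-k/7})$.
\end{theorem}

To pass to $\cH(n,m,k)$, assign $rm$ ordered positions to $n$ vertices, uniformly
subject to every vertex receiving at least $k$ of them, and cut the positions
into consecutive $r$-sets. Given its degrees, this \emph{allocation model} is the
configuration model. Given that it is simple, it is $\cH(n,m,k)$. Let $X$ be
$\Po(\lambda)$ conditioned to be at least $k$, with $\lambda$ chosen so that
$\E X=d=rm/n$ (if $d=k$ then $X=k$). A direct calculation gives
\begin{equation}\label{eq-var}
d-\lambda=\lambda\,\frac{\P(\Po(\lambda)=k-1)}{\P(\Po(\lambda)\ge k)}\,,\qquad
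\Var X=d-(d-\lambda)(d-k+1)\le d\,.
\end{equation}

\begin{lemma}\label{lem-alloc}
Fix $r,k\ge3$ and $K>0$, and let $k\le d\le5\log n$. With probability
$1-O(n^{-K})$, the degree sequence of the allocation model is tame and satisfies
$|\sigma^2-\Var X|\le1$. The model is simple with probability at least
$\frac12e^{-r(d+1)/2}$.
\end{lemma}

\begin{proof}
The degrees are independent copies of $X$, conditioned on their sum being $rm$.
The unconditioned sum has a log-concave mass function $p$, mean $rm$ and variance
at most $nd$. By Jensen's inequality $-\log p(rm)$ is at most the entropy of the
sum, which is at most $\frac12\log(2\pi e(nd+1))$. So the conditioning costs a
factor of at most $n$.

Tilting $X$ by $e^{sX}$ replaces $\lambda$ by $\lambda e^s$. By~\eqref{eq-var} the
derivative in $s$ of the tilted mean is at most the tilted mean, and therefore
$\log\E e^{s(X-d)}\le ds^2e^{|s|}/2$. Hence $\exp(|X-d|/\sqrt d)$ has mean less
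than $5$, and each of its moments is bounded uniformly in $d$. The first
assertion follows from Markov's inequality for a high moment of a sum of
independent variables.

Blinovsky and Greenhill~\cite[Theorem 1.1]{BG} proved that for $r\ge3$ and
$\max_vd_v^3=o(m)$, the configuration model is simple with probability
$\exp(-\frac{r-1}{2rm}\sum_vd_v(d_v-1)+o(1))$. For the sequences above
$\sum_vd_v(d_v-1)\le(d+1)rm$, which gives the second assertion.
\end{proof}

\begin{proof}[\textbf{Proof of Theorems~\ref{thm-1} and~\ref{thm-3}}]
Let $k_0\ge d_0$ be large. Suppose that a tame sequence has
$d\ge\max\{k_0,e^{r-1}+1\}$ and $\sigma^2\le d+1$. Then $\log d-(r-1)\ge1/d$,
so~\eqref{eq-Sexp} gives $rS\ge\frac1{2d}-O(d^{-1.4})\ge rd^{-1.1}$.
Theorem~\ref{thm-3} now follows from Theorem~\ref{thm-deg} and
Lemma~\ref{lem-alloc}.

For Theorem~\ref{thm-1} let $T=\lceil1.2(n/r)\log n\rceil$. W.h.p.\ all degrees in
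$H_T$ lie between $k$ and $4\log n$. From then on the core is the whole
hypergraph and a perfect matching persists, so it suffices to consider $t\le T$.
The expected number of sets of $s\le n^{0.9}$ vertices spanning at least $ks/r$
edges of $H_T$ is at most
\[
\sum_{s\le n^{0.9}}\Big[\frac{en}s\Big((s/n)^{r-1}\log n\Big)^{k/r}\Big]^s=o(1)\,.
\]
Thus w.h.p.\ every nonempty core up to time $T$ has $N\ge n^{0.9}$ vertices and
average degree $d\in[k,4\log n]$. Given its vertex set and its number of edges
$M$, the core is distributed as $\cH(N,M,k)$, because replacing it by another such
hypergraph does not affect the deletion of the vertices outside it. By
Theorem~\ref{thm-deg} and Lemma~\ref{lem-alloc}, it lacks a perfect matching with
probability $O(N^{1-k/7}n^{2r})$. This is $O(n^{-2})$, as $k\ge16r+23$ when $k_0$
is large. A union bound over $t\le T$ completes the proof.
\end{proof}

We turn to Theorem~\ref{thm-deg}. For a vertex set $V$ and an edge set $E$, let
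$\cU(V,E)$ be the family of sets $U\subseteq V$ such that some matching in $E$
covers exactly $V\setminus U$. Let $\df(V,E)$ be the least size of a member of
this family.

Name the edges of the configuration $f_1,g_1,f_2,g_2,\dots$ in their order. An
edge is $a$-\emph{admissible} if it is proper and shares no owner with
$f_1,\dots,f_a$. The edge $f_{a+1}$ is \emph{forced} if it is $a$-admissible. Let
$V_a$ be the set of vertices not covered by the forced edges among
$f_1,\dots,f_a$, and let $E_{a,b}$ be the set of all edges other than
$f_1,\dots,f_a,g_1,\dots,g_b$. A forced edge can be added back to a matching, so
\begin{equation}\label{eq-mono}
\cU(V_a,E_{a,b})\ \text{ is decreasing in both $a$ and $b$.}
\end{equation}
Write $\df_t=\df(V_t,E_{t,t})$. This is increasing in $t$, and our goal is
$\df_0<r$.

An edge $f_i$ is forced exactly when it is proper and is the first of the $f$'s
at each of its vertices. Transposing two points therefore changes two edges and
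the status of at most six, and so it changes $\df_t$ by $O(r^2)$. For
$d\le5\log n$, Azuma's inequality for random permutations gives
\begin{equation}\label{eq-conc}
\P(\df_t\le x)\ge\tfrac12\quad\Longrightarrow\quad
\P(\df_t>x+2n^{0.55})\le\exp(-n^{0.05})\,.
\end{equation}
The first of our two lemmas supplies an initial bound on the number of uncovered
vertices. The second improves any such bound, at an earlier time.

\begin{lemma}\label{lem-almost}
Under the hypotheses of Theorem~\ref{thm-deg}, with
$t_0=\lceil nd^{-1.2}\rceil$, we have
$\P(\df_{3t_0}\le\frac12nd^{-1.4})\ge\frac12$.
\end{lemma}

\begin{lemma}\label{lem-improve}
Fix integers $r\ge3$ and $D\ge1$, and take a tame sequence with
$3\le d\le5\log n$. Let $\ell,j,t$ be integers and $s,p$ reals with
$r\le\ell\le s\le n$, $\sqrt n\le t\le n$ and $0<p<1$. Suppose that
\begin{equation}\label{eq-cond}
1600r\le j\le\sqrt{n/r}\,,\qquad 10^3r^3jt\log\frac{5n}t\le n\,,\qquad
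10^4rjs\log^2\frac{100rn}{p\ell}\le t\,.
\end{equation}
Put $\theta=(400r)^2D/j$ and $Q=\sum_v\theta^{\min\{d_v,D\}}$. Then
\[
\P(\df_t\ge\ell)\le p+\frac{96rQ}{\ell}+2\P(\df_{3t}>s)+2e^{-t}\,.
\]
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm-deg}}]
Since $r\le\log d+2$, every fixed power of $r$ is negligible compared with any
fixed positive power of $d$ once $d_0$ is large. For integers $j$ with
$d^{1.2}\le j\le n^{0.4}$ define
\[
t(j)=\lceil nj^{-1.1}\rceil\,,\qquad s(j)=nj^{-2.2}\,,\qquad
\epsilon(j)=\P\big(\df_{3t(j)}>s(j)\big)\,.
\]
We first show by induction that $\epsilon(j)\le\exp(-n^{0.05})$ for
$j\le n^{0.15}$.

To start, apply Lemma~\ref{lem-improve} with $t=t_0$, $s=nd^{-1.4}$,
$j=\lceil d^{0.1}\rceil$, $\ell=\lceil nd^{-3}\rceil$, $D=40$ and $p=\frac18$. The
conditions~\eqref{eq-cond} hold. By tameness at most $10ne^{-\sqrt d/2}$ vertices
have degree below $40$, so $Q\le nd^{-3.8}$. Lemma~\ref{lem-almost}
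and~\eqref{eq-conc} show that $\P(\df_{3t_0}>s)=o(1)$. Hence
$\P(\df_{t_0}\ge\ell)\le\frac12$, and by~\eqref{eq-conc} we have
$\df_{t_0}\le2nd^{-3}$ except with probability $\exp(-n^{0.05})$. This proves the
assertion for $d^{1.2}\le j\le d^{1.3}$, where $3t(j)\le t_0$ and
$s(j)\ge2nd^{-3}$.

For $d^{1.3}<j\le n^{0.4}$ let $i=\lceil j^{0.95}\rceil$, so that
$d^{1.2}\le i<j$. Apply Lemma~\ref{lem-improve} with $i$ in the role of $j$, and
with $t=t(i)$, $s=s(i)$, $\ell=\lceil ni^{-2.4}\rceil$, $D=3$ and $p=i^{-0.1}$.
The last two conditions in~\eqref{eq-cond} hold with a factor of $i^{0.1-o(1)}$ to
spare, and $Q=n\theta^3\le ni^{-2.9}$. Thus
\begin{equation}\label{eq-rec}
\P(\df_{t(i)}\ge\ell)\le2i^{-0.1}+2\epsilon(i)\,,\qquad\text{while}\qquad
3t(j)\le t(i)\,,\quad 2\ell\le s(j)\,.
\end{equation}
If $j\le n^{0.15}$, the probability in~\eqref{eq-rec} is at most $\frac12$ by
induction, and $\ell\ge2n^{0.55}$. So~\eqref{eq-conc} completes the induction
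step.

If $n^{0.15}<j\le n^{0.4}$, then~\eqref{eq-rec} gives
$\epsilon(j)\le2i^{-0.1}+2\epsilon(i)$. A bounded number of these steps leads back
to the previous range, and hence $\epsilon(j)=O(n^{-0.01})$.

Finally, apply Lemma~\ref{lem-improve} with $t=t(j)$, $s=s(j)$, $\ell=r$, $D=k$
and $p=n^{-k}$. It gives
$\P(\df_0\ge r)\le O(nj^{-k})+2\epsilon(j)+2e^{-\sqrt n}$. The choices
$j=\lfloor n^{0.4}\rfloor$ and $j=\lceil n^{1/7}\rceil$ yield the two bounds in the
theorem.
\end{proof}

\section{Absorbing the uncovered vertices}\label{sec:absorb}

This section proves Lemma~\ref{lem-improve}. Set
\[
\alpha=\frac1{100r}\,,\qquad L=\log\frac{100rn}{\ell}\,,\qquad
W=\log\frac{100rn}{p\ell}\,,\qquad \gamma=\frac{5r^2t}n\log\frac{5n}t\,.
\]
By~\eqref{eq-cond} we have $j\le t$ and $4t/m\le\gamma\le1/(200rj)$.

\subsection{A time at which little changes}

Give vertex $v$ the weight $z_v=z(d_v/d+1/r)$, where $z=\ell/(100n)$. Then
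$z_v\ge e^{-L}$ and $\sum_vz_v=(1+1/r)zn\le\ell/50$. Writing
$z^U=\prod_{v\in U}z_v$, define
\[
Z(V,E)=\sum_{U\in\cU(V,E)}z^U\,,\qquad\Psi(V,E)=-\log Z(V,E)\,.
\]
Clearly $\Psi\le L\cdot\df$. If $\df\ge\ell$, then
$Z\le e^{-2\ell}\prod_v(1+e^2z_v)\le e^{-\ell}$, that is, $\Psi\ge\ell$. Let
$B=sL+2$ and put
\[
\hP=\begin{cases}\min\{\Psi,B\}&\text{if }\df\ge\ell\,,\\0&\text{otherwise,}\end{cases}
\qquad F(a,b)=\E\,\hP(V_a,E_{a,b})\,.
\]
The quantity $\hP$ is nonnegative, and it can only increase when the family $\cU$
shrinks. So $F$ is increasing in both arguments, by~\eqref{eq-mono}.

If $F(t,t)<p\ell$, the lemma follows from Markov's inequality. Otherwise $\log F$
varies by at most $\log(B/(p\ell))\le2W$ on $[t,3t]^2$. Averaging over integers
$a,b\in[t,2t)$ and telescoping, we find a pair $(a,b)$ such that
\[
\log\frac{F(a,b+j)}{F(a,b)}+j\log\frac{F(a+1,b+j-1)}{F(a,b+j-1)}\le\frac{4jW}t\,.
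\]
Fix this pair, and write $V=V_a$, $E=E_{a,b}$ and $\pi=\P(\df(V,E)\ge\ell)$. Since
$F(a,b)\le B\pi\le2sW\pi$, the last condition in~\eqref{eq-cond} gives
\begin{equation}\label{eq-quiet}
F(a,b+j)-F(a,b)\le\frac{\pi}{300r}\,,\qquad
F(a+1,b+j-1)-F(a,b+j-1)\le\frac{\pi}{300rj}\,.
\end{equation}

The \emph{state} consists of $f_1,\dots,f_a,g_1,\dots,g_b$ and the unordered set
$E$. Given these $a+b$ edges, $E$ is a uniform partition of the remaining points.
Let $\cE$ be the event, determined by the state, that $\ell\le\df(V,E)\le s$ and
that the whole configuration has at most $t$ improper edges. On $\cE$ we have
$\hP(V,E)=\Psi(V,E)\le B-2$. The maximum degree is $\Delta=O(\log^2n)$
by~\eqref{eq-vol}, so more than $t$ edges are improper with probability at most
$\binom mt(2r\Delta/m)^t\le e^{-t}$. Hence, by~\eqref{eq-mono},
\[
\P(\df_t\ge\ell)\le\pi\le\P(\cE)+\P(\df_{3t}>s)+e^{-t}\,.
\]
It therefore suffices to prove that
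\begin{equation}\label{eq-goal}
\P(\cE)\le\frac\pi2+\frac{48rQ}\ell\,.
\end{equation}

Given the state, choose $U\in\cU(V,E)$ with probability $\mu(U)=z^U/Z(V,E)$. The
\emph{pool} consists of the edges $e_i=g_{b+i}$ for $i\le j$. Given the state,
these are $j$ uniformly chosen distinct edges of $E$, independent of $U$. Let
$E^\circ=E\setminus\{e_1,\dots,e_j\}$, and let $R$ be the event that both of the
following hold:
\begin{enumerate}
\item[(R1)] $U\in\cU(V,E^\circ)$;
\item[(R2)] for every $i$, the edge $e_i$ is proper,
$[e_i]\subseteq V\setminus U$, and $U\in\cU(V\setminus[e_i],E^\circ)$.
\end{enumerate}
Call $U$ \emph{robust} if $R$ has probability at least $\frac12$ given the state
and $U$.

\begin{claim}\label{clm-robust}
$\P(\cE,\ U\text{ is not robust})\le\pi/(40r)$.
\end{claim}

\begin{proof}
Write $\Psi=\Psi(V,E)$ and $\Psi^\circ=\Psi(V,E^\circ)$. Let $A$ be the event that
(R1) fails or $\Psi^\circ>\Psi+1$. Given the state and the pool, (R1) fails with
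probability $1-e^{\Psi-\Psi^\circ}$. So on $\cE$ the conditional probability of
$A$ is at most $\min\{\Psi^\circ-\Psi,1\}\le\hP(V,E^\circ)-\hP(V,E)$, and
$\P(\cE\cap A)\le\pi/(300r)$ by~\eqref{eq-quiet}.

By symmetry it remains to consider (R2) for $i=j$. Let $E'=E^\circ\cup\{e_j\}$ and
$\Psi'=\Psi(V,E')$. Outside $A$ we have $U\in\cU(V,E')$ and $\Psi'\le\Psi+1$.
Given the state and $e_1,\dots,e_{j-1}$, the edge $e_j$ is uniform in $E'$, and so
is $f_{a+1}$. On $\cE$, by~\eqref{eq-vol}, it fails to be $a$-admissible with
probability at most
\[
\frac{t+2rtd\log(5n/t)}{m/2}\le\gamma\,.
\]
If $e_j$ is $a$-admissible and violates (R2), then $U$ lies outside
$\cU(V\setminus[e_j],E^\circ)$. On $\cE\cap\{\Psi'\le\Psi+1\}$, the $\mu$-measure
of $\cU(V,E')\setminus\cU(V\setminus[e_j],E^\circ)$ is at most
\[
\min\{\Psi(V\setminus[e_j],E^\circ)-\Psi',\,1\}
\le\hP(V\setminus[e_j],E^\circ)-\hP(V,E')\,.
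\]
Identifying $e_j$ with $f_{a+1}$, we see that the expected contribution of this
case is at most the second difference in~\eqref{eq-quiet}. Altogether
$\P(\cE\setminus R)\le(2/(300r)+j\gamma)\pi\le\pi/(80r)$, and the claim follows.
\end{proof}

\subsection{Moving an uncovered vertex}

Let $v\in U\in\cU(V,E)$. A point $w$ of an edge of $E$ is \emph{open} for $(U,v)$
if $[w]\in V\setminus U$ and $(U\setminus\{v\})\cup\{[w]\}\in\cU(V,E)$. Otherwise
it is \emph{closed}. Say that $(U,v)$ is \emph{stuck} if at least an
$\alpha$-fraction of the points of $E$ are closed. The following claim is the
heart of the proof.

\begin{claim}\label{clm-stuck}
For every vertex $v$,
\[
\P(v\in U,\ U\text{ is robust},\ (U,v)\text{ is stuck})\le8\theta^{\min\{d_v,D\}}\,.
\]
\end{claim}

\begin{proof}
Mark a uniformly chosen point $w_i$ in each pool edge $e_i$. If $(U,v)$ is stuck,
the number of closed marks has mean at least $\alpha j\ge16$, and its variance is
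at most its mean. By Chebyshev's inequality it is at least $\alpha j/2$ with
probability at least $\frac34$. So the probability in the claim is at most
$4\P(A)$, where $A$ is the event that $v\in U$, that $R$ holds, and that at least
$\alpha j/2$ marks are closed.

Fix in advance a set $K$ of $\min\{d_v,D\}$ points of $v$. Let $x_1,\dots,x_y$ be
the points of $K$ that lie in an edge of $E$ containing no other point of $K$. On
$A$, no pool edge meets $K$, by (R2); assume this from now on. Removing the points
$w_i$ and $x_i$ from their edges leaves $j+y$ sets of $r-1$ points, which we call
\emph{blocks}. Let $G$ be the set of the other edges of $E$. Condition on
$f_1,\dots,f_a,g_1,\dots,g_b$, on $G$, on the points $w_i$ and $x_i$, and on the
unordered family of blocks. No block meets $K$, so every way of attaching the
blocks to these $j+y$ points leads to the same conditioning data. All $(j+y)!$
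attachments are therefore equally likely.

On $A$ we have $U\in\cU(V,G)$, by (R1) and because $v\in U$. Also
$\mu(U)\le z^U/Z(V,G)$. The right-hand side does not depend on the attachment, and
it sums to $1$ over $\cU(V,G)$. It thus suffices to bound, for a fixed
$U\in\cU(V,G)$ containing $v$, the proportion of attachments for which $A$ occurs.

Say that a block $T$ \emph{fits} $w_i$ if $e=T\cup\{w_i\}$ is proper,
$[e]\subseteq V\setminus U$ and $U\in\cU(V\setminus[e],G)$. This does not depend on
the attachment. Call a block \emph{poor} if it fails to fit at least $\alpha j/2$
of the marks. On $A$, each $w_i$ receives a block that fits it, by (R2). On the
other hand, suppose that the block $T$ attached to some $x_{i'}$ fits $w_i$.
Adding the edge $T\cup\{x_{i'}\}$ to the matching that witnesses this covers $v$
and leaves $[w_i]$ uncovered, so $w_i$ is open. Consequently, on $A$ all of
$x_1,\dots,x_y$ receive poor blocks.

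Suppose that $y\ge1$, and let $u\ge y$ be the number of poor blocks. The points
$x_i$ all receive poor blocks with probability at most $\min\{1,(u/j)^y\}$. Given
this, place the other poor blocks one at a time. For each of the first
$\min\{u-y,\lceil\alpha j/4\rceil\}$ of them, at least $\alpha j/4$ of the vacant
marks are ones that it does not fit. So the required proportion is at most
\[
\max\Big\{(u/j)^ye^{-\alpha(u-y)/4},\ e^{-\alpha^2j/16}\Big\}
\le\Big(\frac{16y}{\alpha^2j}\Big)^y\le\theta^y\,,
\]
where we used $x^ye^{-x}\le(y/e)^y$. The bound $\theta^y$ is trivial for $y=0$, and
so $\P(A)\le\E\theta^y$.

Write $|K|-y=c_1+c_2$, where $c_1$ counts the points of $K$ outside $E$, and $c_2$
counts those that share an edge of $E$ with another point of $K$. We have
$\P(c_1\ge c)\le(4Dt/m)^c\le(D/j)^c$. Next, reveal the edges of $E$ through $K$ one
point at a time. This takes at most $rD$ draws, each of which hits $K$ with
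probability at most $2D/(rm)$, and $c_2\ge c$ requires at least $c/2$ hits. Hence
$\P(c_2\ge c\mid c_1)\le(2D^2/m)^{c/2}\le(D/j)^c$. Since $D/j=\alpha^2\theta/16$,
summing over $c_1$ and $c_2$ gives $\E\theta^y\le2\theta^{|K|}$.
\end{proof}

\subsection{From moves to boosters}

Work on $\cE$, so that $|U|\ge\ell\ge r$. Choose distinct $v_1,\dots,v_r\in U$
uniformly. The marked set $(U;v_1,\dots,v_r)$ has law $\nu=\mu(U)/(|U|)_r$, where
$(\cdot)_r$ is the falling factorial. Independently, choose independent uniform
points $w_1,\dots,w_r$ of $E$. For $i=1,\dots,r$ in turn, replace $v_i$ by $[w_i]$,
both in the set and as the $i$-th mark, provided that $w_i$ is open for the current
set and $v_i$. If it is closed, we stop and say that the procedure \emph{fails}.

\begin{claim}\label{clm-chain}
$\P(\cE,\text{ the procedure fails})\le\pi/10+24rQ/\ell$.
\end{claim}

\begin{proof}
Fix the state. A marked set whose $i$-th mark is $u$ can arise in step $i$ only
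from the marked set in which $u$ is replaced by some vertex $v$. The $\nu$-measure
of the latter is $z_v/z_u$ times that of the former. Moreover,
\[
\P([w_i]=u)\le\frac{d_u}{r(m-4t)}\le\frac{z_u}{zn(1-4t/m)}\,.
\]
Summing over $v$, we see that a successful step multiplies the maximal density
with respect to $\nu$ by at most $(1+1/r)/(1-4t/m)$. So before each step the law of
the marked set, restricted to success so far, is at most $3\nu$.

If step $i$ fails, then the current set is not robust, or it is robust and stuck at
$v_i$, or it is not stuck at $v_i$ and yet $w_i$ is closed. Under $\nu$, a given
member of $U$ is the $i$-th mark with probability at most $1/\ell$. By
Claims~\ref{clm-robust} and~\ref{clm-stuck}, the probability in question is at most
$3r\big(\pi/(40r)+8Q/\ell\big)+r\alpha\pi$.
\end{proof}

Let $\rho$ be the probability that the procedure succeeds, given the state and
$w_1,\dots,w_r$. By Claim~\ref{clm-chain},
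\begin{equation}\label{eq-half1}
\P(\cE,\ \rho<\tfrac12)\le\pi/5+48rQ/\ell\,.
\end{equation}
Suppose now that $\cE$ holds and $\rho\ge\frac12$, and let
$J=\{[w_1],\dots,[w_r]\}$. A successful run ends with a set $U'\supseteq J$, and it
is determined by $U'$ and $v_1,\dots,v_r$. Summing over these, and using
$(\ell)_r\ge(\ell/e)^r$, we get
\begin{equation}\label{eq-boost}
\frac12\le\rho\le\frac{\mu(U'\supseteq J)}{z^J}\cdot\frac{(\sum_vz_v)^r}{(\ell)_r}
\le\frac{\mu(U'\supseteq J)}{z^J}\Big(\frac e{50}\Big)^r\,.
\end{equation}
This says that an edge on $J$ would be a booster. It remains to compare such an
edge with the edges that are actually present.

Except with probability $\frac1{100}$, and independently of the state, the points
$w_i$ lie in distinct edges. In that case write these edges as the rows of an
$r\times r$ array, with $w_i$ first in row $i$ and the other entries of each row in
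a random order. Let $G$ be $E$ without the rows, and let $E^*$ be $G$ together with
the columns. Given $G$ and the first $a+b$ edges, the array is a uniform
arrangement of the remaining $r^2$ points. Its law is invariant under
transposition, so $(V,G,E^*)$ has the same law as $(V,G,E)$. Hence the nonnegative
variable $\hP(V,G)-\hP(V,E^*)$ has mean $F(a,b+r)-F(a,b)\le\pi/(300r)$.

Let $U'\in\cU(V,E)$ contain $J$. A matching that leaves $U'$ uncovered uses no row,
and adding the first column to it shows that $U'\setminus J\in\cU(V,E^*)$.
By~\eqref{eq-boost},
\[
Z(V,E^*)\ge Z(V,E)\,\mu(U'\supseteq J)/z^J\ge e\,Z(V,E)\,.
\]
As $\hP(V,G)\ge\hP(V,E)=\Psi(V,E)\ge1$, it follows that
$\hP(V,G)-\hP(V,E^*)\ge1$. Therefore
$\P(\cE,\rho\ge\frac12)\le\pi/100+\pi/(300r)$. Together with~\eqref{eq-half1} this
proves~\eqref{eq-goal}, and with it Lemma~\ref{lem-improve}.\qed

\section{Almost perfect matchings}\label{sec:almost}

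In this section we prove Lemma~\ref{lem-almost}. Recall that $d$ is large and that
$r\le\log d+2$.

Condition on the first $6t_0$ edges. The other $m'=m-6t_0$ edges form a uniform
partition of the remaining points, of which $v$ owns $d'_v$. Let $V'$ consist of the
vertices $v\in V_{3t_0}$ with $|d_v-d|\le d^{0.6}$ and $d_v-d'_v\le d^{0.6}$. Discard
fewer than $r$ of them so that $r$ divides $n'=|V'|$. By tameness, and since
$\sum_v(d_v-d'_v)=6rt_0$, we have
\begin{equation}\label{eq-Vprime}
|V_{3t_0}\setminus V'|\le nd^{-1.7}\,,\qquad n-n'\le4rnd^{-1.2}\,.
\end{equation}
Put $x=n'/(rm')$, $\Lambda=\log(1/x)$ and $\xi_v=1/(xd'_v)-1$, and let $\avg$ denote
the average over $v\in V'$. By~\eqref{eq-Vprime} and~\eqref{eq-vol}, both $xd$ and
$\avg(xd'_v)$ equal $1+O(d^{-1.15})$. Also $\avg(d'_v-d)^2=O(d)$. Hence
\begin{equation}\label{eq-xi}
\max_{v\in V'}|\xi_v|=O(d^{-0.4})\,,\qquad\avg\xi_v=O(1/d)\,.
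\end{equation}
The vertices with $|d_v-d|>d^{0.6}$ contribute $O(ne^{-d^{0.1}/2})$ to
$\sum_v|\log(d_v/d)|$, and every other vertex contributes at most $1$.
So~\eqref{eq-Vprime} also gives
\begin{equation}\label{eq-Sprime}
S':=\avg\log d'_v-\Big(1-\frac1r\Big)\frac{\ent(x)}x=S+O(d^{-1.15})\ge0\,.
\end{equation}

Let $Y$ be the number of ways to choose one remaining point at each vertex of $V'$
so that the chosen points form a union of edges. If $Y>0$, then some matching covers
exactly $V'$. For $q\in[0,1]$ define $\kappa=(q-x)/(1-x)$ and
\[
I_1(q)=\KL(q\|x)\,,\qquad I_0(q)=\frac{1-x}x\KL\big(x(1-\kappa)\,\|\,x\big)\,,\qquad
g(\kappa)=\avg\log(1+\kappa\xi_v)\,.
\]
The overlap of two independent uniform choices of points is a sum of independent
Bernoulli$(1/d'_v)$ variables. Exponential tilting with parameter
$\log\frac{q(1-x)}{(1-q)x}$ shows that it equals $qn'$ with probability at most
$\exp(-n'(I_1(q)-g(\kappa)))$.

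For two choices with this overlap, consider the probability that both are unions of
edges, divided by the square of the probability for one choice. It equals
$P_{\rm e}/P_{\rm p}$. Here $P_{\rm p}$ is the probability that two uniform
$n'$-subsets of the $rm'$ points meet in $qn'$ points, and $P_{\rm e}$ is the
probability that two uniform $(n'/r)$-subsets of the $m'$ edges meet in $qn'/r$
edges. Up to polynomial factors, $P_{\rm p}=e^{-n'(I_1+I_0)}$ and
$P_{\rm e}\le e^{-n'(I_1+I_0)/r}$. Consequently
\begin{equation}\label{eq-second}
\frac{\E Y^2}{(\E Y)^2}\le n^{O(1)}\max_qe^{-n'\Phi(q)/r}\,,\qquad
\Phi(q)=I_1(q)-(r-1)I_0(q)-rg(\kappa)\,.
\end{equation}

\begin{claim}\label{clm-Phi}
$\Phi(q)\ge-O(r^2d^{-3})$ for all $q\in[0,1]$.
\end{claim}

\begin{proof}
We have $\Phi(1)=rS'\ge0$, and $g(\kappa)\le\kappa\avg\xi_v=O(|\kappa|/d)$
by~\eqref{eq-xi}. From~\eqref{eq-Sup} we get $r-1\le\Lambda+O(r/d)$. With
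$\psi(\kappa)=\kappa+(1-\kappa)\log(1-\kappa)$, we also have the elementary bounds
\[
I_1(q)\ge q\Lambda-\ent(q)\,,\qquad I_1(q)\ge\frac{(q-x)^2}{2\max\{q,x\}}\,,\qquad
I_0(q)\le(1-x)\psi(\kappa)+x\kappa^2\le\kappa^2\,.
\]

Suppose first that $q\le\sqrt x$. Then $|\kappa|\le\sqrt x$ and
$I_1\ge\kappa^2/(3(x+|\kappa|))\ge2r\kappa^2$, so
\[
\Phi(q)\ge\frac{\kappa^2}{6(x+|\kappa|)}-O(r|\kappa|/d)\,.
\]
This is nonnegative if $|\kappa|\ge x$. Otherwise it is at least
$\kappa^2/(12x)-O(r|\kappa|/d)\ge-O(r^2d^{-3})$.

Next suppose that $\sqrt x\le q\le1-\sqrt x$. Then $0<\kappa\le q$, so
$I_0\le\psi(q)+xq$. With $\chi(q)=q-\psi(q)=-(1-q)\log(1-q)$, we obtain
\[
\Phi(q)\ge(\Lambda-1)\chi(q)-q\log(1/q)-O(rq/d)\,.
\]
For $q\le\frac12$ this is positive, since $\chi(q)\ge q\log2$ and
$\log(1/q)\le\Lambda/2$. For $q\ge\frac12$ it is positive since
$\chi(q)\ge(1-q)\log2$, $q\log(1/q)\le1-q$ and $1-q\ge\sqrt x$.

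Finally, let $q=1-y$ with $0<y\le\sqrt x$. Then
\begin{gather*}
I_1(q)\ge I_1(1)-y\Lambda-y\log(e/y)\,,\qquad
I_0(q)\le I_0(1)-y\log\frac{1-x}y\,,\\
g(\kappa)\le g(1)+O(yd^{-0.4})\,.
\end{gather*}
Hence $\Phi(q)\ge\Phi(1)+y\big((r-2)\log(1/y)-\Lambda-2\big)$. If $r\ge5$, the last
term is positive because $\log(1/y)\ge\Lambda/2$. If $r\le4$, then
$\Phi(1)\ge\Lambda-4$ while $y(\Lambda+2)\le1$. In both cases $\Phi(q)\ge0$.
\end{proof}

By~\eqref{eq-second}, Claim~\ref{clm-Phi} and the Cauchy--Schwarz inequality,
$\P(Y>0)\ge\exp(-nd^{-2.9})$.

We now use McDiarmid's inequality~\cite[Theorem 1.1]{McD}. Let $N\ge0$ be a function
of a uniform permutation that changes by at most $c$ under a transposition, and
suppose that any value $s$ of $N$ is certified (as a lower bound) by at most $rs$
entries of the permutation. If $M$ is a median of $N$, then for $y\ge0$,
\[
\P(N\ge M+y)\le2\exp\Big(-\frac{y^2}{16rc^2(M+y)}\Big)\,.
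\]
Take $N$ to be the largest size of a matching of remaining edges inside $V'$, with
$c=2$ and $y=n'/r-M$. The lower bound on $\P(Y>0)$ forces $y\le9nd^{-1.45}$. So with
probability at least $\frac12$,
\[
\df_{3t_0}\le9rnd^{-1.45}+nd^{-1.7}\le\tfrac12nd^{-1.4}\,.
\]
This proves Lemma~\ref{lem-almost}.\qed

\section{The threshold for every $k\ge3$}\label{sec:thr}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm-2}}]
We may assume that $\varepsilon<\frac12$. Write $d=d(c)$ and $\lambda=\lambda(c)$,
and condition on typical values $N$ and $M$ of the numbers of vertices and edges of
the core. The core is then distributed as $\cH(N,M,k)$ with $rM/N=d+o(1)$. By
Lemma~\ref{lem-alloc}, it suffices to consider the configuration model on a tame
sequence whose variance is within $1+o(1)$ of the value in~\eqref{eq-var}. If $S$ is
bounded above by a negative constant, then w.h.p.\ there is no perfect matching, by
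the first moment bound. If $S\ge(rM/N)^{-1.1}$ and $d>d_0$, then w.h.p.\ there is
one, by Theorem~\ref{thm-deg}.

If $d<e^{r-1}/2$ and $r$ is large, then $S$ is negative by~\eqref{eq-Sup}. So assume
that $d\ge e^{r-1}/2$. We claim that
\begin{equation}\label{eq-sigma}
(d-\lambda)(d-k+1)\le d^{0.6}\,.
\end{equation}
As $\lambda$ is the largest root of $\phi=c$, we have $\phi'(\lambda)\ge0$. This
reads
\[
(r-1)(k-1)\,\P(\Po(\lambda)=k-1)\le\P(\Po(\lambda)\ge k-1)\,.
\]
By~\eqref{eq-var} it follows that $d-\lambda\le\lambda/(k-1)$, and in particular
$\lambda\ge2d/3$ is large. If $k\ge\lambda-\lambda^{0.55}$, then $d-\lambda\le2$ and
$d-k+1\le\lambda^{0.55}+3$. Otherwise~\eqref{eq-var} and the Chernoff bound give
$d-\lambda\le2\lambda\exp(-\lambda^{0.1}/2)$. Either way~\eqref{eq-sigma} holds.

Thus $\sigma^2=d+O(d^{0.6})$, and~\eqref{eq-Sexp} becomes
\[
rS=\log d-(r-1)-\frac1{2d}+O(d^{-1.3})\,.
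\]
If $d>e^{r-1}+\frac12+\varepsilon$, then $\log d-(r-1)\ge(\frac12+\varepsilon)/d$, so
$rS\ge\varepsilon/(2d)\ge2rd^{-1.1}$ for large $r$. If
$d<e^{r-1}+\frac12-\varepsilon$, then $\log d-(r-1)\le(\frac12-\varepsilon)e^{1-r}$,
so $rS\le-\varepsilon e^{1-r}/2$ for large $r$. The theorem follows.
\end{proof}

\section{Open Problems}\label{sec:open}

Theorem~\ref{thm-2} locates the threshold up to an error that vanishes as
$r\to\infty$, and it does not give the exact value for any fixed $r$. The cavity
method~\cite{ZM} predicts that the exact threshold is the density at which the Bethe
entropy vanishes. Lemma~\ref{lem-improve} does not require $d$ to be large, so the
main missing ingredient is a sharp version of Lemma~\ref{lem-almost}. It would also
be interesting to find the least $k$ for which Theorem~\ref{thm-1} holds when $r=3$;
we have not tried to make $k_0$ explicit.

The case $k=2$ is different in nature. Consider an odd cycle of edges in which
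consecutive edges meet in a vertex of degree $2$. No matching covers all of these
vertices, so there are local obstacles. Are they the only ones above the threshold?

Finally, the hitting time theorem for loose Hamilton cycles in the random hypergraph
process was recently proved by Le\'on and Liu~\cite{LL}. We conjecture that, subject
to divisibility, the $k$-core is born with a loose Hamilton cycle once $k$ is large
in terms of $r$. Our argument does not show this, because the moves of
\S\ref{sec:absorb} do not keep track of connectivity.

\end{document}
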